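\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{exam}{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\Pat}{\mathcal P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{id}

\title{Linear homotopies and the complexity of arithmetic coloring problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

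\begin{document}

\begin{abstract}
We consider the problem of coloring a given finite set of positive integers while avoiding finitely many prescribed colorings of arithmetic progressions, Schur triples, finite-sums sets and similar configurations. We prove that each such problem is in P or NP-complete, and that an associated finite constraint satisfaction problem determines which. In particular, it is coNP-complete to recognize the sets in which the theorem of van der Waerden, Schur or Folkman holds for a fixed configuration and a fixed number of colors.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite nonempty set $P\subseteq\Q^d$ a \emph{pattern}. A \emph{copy} of $P$ in a set $X$ of numbers is an injective map $P\to X$ that extends to a linear map. Fix a finite set $A$ of colors and a finite family $\F$ of $A$-colored patterns, and let $\col(\F)$ be the following problem:
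\begin{center}
\parbox{0.85\textwidth}{\it Can a given finite set of positive integers be colored with colors from $A$ so that it contains no color-preserving copy of a member of $\F$?}
\end{center}
Such a coloring is called \emph{$\F$-free}. For example, the copies of $\{(1,j):0\le j<k\}$ are the $k$-term arithmetic progressions. If $\F$ consists of the constant colorings of this pattern, the NO-instances are the sets in which the conclusion of van der Waerden's theorem holds.

For graphs, the corresponding question about monochromatic cliques was answered by Burr~\cite{Burr}, and Barsukov, Feller, Hadek and Perinti~\cite{BFHP} obtained a dichotomy for arbitrary edge-colored cliques. For sets of integers, Meeks and Treglown~\cite{MT} and Edwards and Noble~\cite{EN} proved that it is hard to find a largest subset without solutions to a linear equation. To our knowledge, the arithmetic coloring problems have not been classified.

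Some restriction on the patterns is needed, since otherwise every problem in NP is equivalent to some $\col(\F)$ (Proposition~\ref{prop:rich}). We impose two. A pattern is \emph{monic} if each of its vectors is nonzero and has first nonzero coordinate $1$. Up to scaling, this is the shape of Deuber's $(m,p,c)$-sets~\cite{Deuber}, and it guarantees partition regularity. A pattern is \emph{round} if, whenever it is covered by two subspaces, it lies in one of them. This term comes from matroid theory, and round patterns play the role of cliques.

\begin{exam}
Three or more monic vectors in $\Q^2$ form a round pattern. This covers progressions of length at least three, progressions together with their common difference, and Schur triples $\{x,y,x+y\}$. The finite-sums pattern $\{0,1\}^d\setminus\{0\}$ of Folkman's theorem is monic and round as well: if unit vectors $e_i$ and $e_j$ lie outside the first and the second subspace respectively, then one of $e_i$, $e_j$, $e_i+e_j$ belongs to the pattern and lies outside both.
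\end{exam}

The definitions also make sense over a finite field $K$. There the input is a subset of $K^m$, with $m$ part of the input.

\begin{theorem}\label{thm:main}
For every finite family $\F$ of colored round monic patterns, $\col(\F)$ is solvable in polynomial time or NP-complete. In the second case it is NP-complete even if the input is written in unary. The same dichotomy holds over every finite field.
\end{theorem}

\begin{corollary}\label{cor:ramsey}
Let $P$ be a round monic pattern with at least three points and let $r\ge2$. It is coNP-complete to decide whether every $r$-coloring of a given finite set of positive integers contains a monochromatic copy of $P$.
\end{corollary}

\subsection{The finite template}
The algorithmic half of Theorem~\ref{thm:main} is short. Let $\A$ be the structure on $A$ that has, for each pattern $P$ occurring in $\F$, a relation listing the $\F$-free colorings of $P$. The copies of these patterns in a set $X$ form an instance of the constraint satisfaction problem $\CSP(\A)$, whose solutions are the $\F$-free colorings of $X$. If $\A$ has a cyclic polymorphism,\footnote{The algebraic notions are defined in Section~\ref{sec:prelim}.} then $\CSP(\A)$ is in P by the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Thus Theorem~\ref{thm:main} follows from the next statement.

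\begin{theorem}\label{thm:hard}
Suppose that all patterns in $\F$ are round and monic, and that $\A$ has no cyclic polymorphism. Then $\col(\F)$ is NP-hard. Over $\Q$ this holds for unary inputs.
\end{theorem}

\subsection{Gadgets and homotopies}
An instance of $\CSP(\A)$ usually cannot be drawn inside the integers. Each constraint imposes linear equations on its points, and with many constraints these equations force points to coincide. Moreover, the color of a single point need not carry stable information.

\begin{exam}
Let $A=\Z_3$ and forbid the three-term progressions whose colors sum to zero. Adding the function $x\mapsto kx+l \bmod 3$ to an $\F$-free coloring gives another one.
\end{exam}

We therefore store a truth value in the coloring of a whole set $D$, and only up to such switchings. Two techniques used for this come from~\cite{BFHP}. One is to read a polymorphism off a coloring by means of a Ramsey theorem. The other is to show, by recoloring one element at a time, that two polymorphisms which can be mixed act as the same projection on a naked set.

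In a graph, two sets of vertices can be joined by as many edges as one likes. In a vector space, two points of a progression determine the rest, and new points create new progressions. We handle this with \emph{linear homotopies}. These are families of operations indexed by the location of a point relative to a fixed subspace, and they are compatible along every linear placement of a pattern. We first write down an infinite constraint system that ties the colorings of three copies of $D$ to one linear homotopy. A restricted Ramsey theorem then turns a finite part of this system into a set of vectors without unintended forbidden copies.

\subsection{Outlook}
Theorem~\ref{thm:main} does not cover every system in Rado's theorem. The patterns of the equations $x+y=z+w$ and $x+y+z=w$ are not round, and we leave their coloring problems open. It would also be interesting to treat homothetic copies in $\Z^2$, and forbidden colorings that distinguish a progression from its reversal.

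\subsection{Overview}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:homotopies} introduces linear homotopies. Section~\ref{sec:reductions} proves Theorem~\ref{thm:hard} from three propositions. One of them concerns homotopies and is proved in Section~\ref{sec:rigid}. The other two are Ramsey-theoretic and are proved in Section~\ref{sec:ramsey}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patterns and colorings}
Throughout, $K$ is $\Q$ or a finite field, and vector spaces are finite-dimensional over $K$. For $0\neq v\in K^d$, let $\lead(v)$ be its first nonzero coordinate. A \emph{monic set} is a finite set of nonzero vectors $v\in K^d$ with $\lead(v)=1$. Any two of its points are linearly independent. The \emph{independent union} of sets $G_i\subseteq K^{d_i}$ is their union in $\bigoplus_i K^{d_i}$, and the $G_i$ are its \emph{components}. It is monic if all components are.

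We use three immediate facts about round sets. Linear images of round sets are round. Roundness is unaffected by deleting the zero vector or by rescaling individual points by nonzero scalars. A round subset of an independent union of monic sets lies in one component.

From now on all patterns of $\F$ are round and monic, except in Section~\ref{sec:general}. Colors forbidden on a one-point pattern can be discarded, so we assume that there are none. Let $\Pat$ consist of the patterns occurring in $\F$ and the one-point pattern $\{1\}\subseteq K$. For $P\in\Pat$, let $R_P\subseteq A^P$ be the set of $\F$-free colorings of $P$, and put $\A=(A,(R_P)_{P\in\Pat})$. Since copies compose, a coloring $\eta$ of $X$ is $\F$-free if and only if $\eta\circ\phi\in R_P$ for every $P\in\Pat$ and every copy $\phi\colon P\to X$.

An \emph{embedding} is a copy that extends to an injective linear map. A coloring $\eta$ is \emph{valid} if $\eta\circ\phi\in R_P$ for all embeddings $\phi$ of patterns $P\in\Pat$. Every $\F$-free coloring is valid. A map $X\to A^n$ is $\F$-free if its $n$ coordinates are, and $R_P^n$ denotes the set of $\F$-free maps $P\to A^n$.

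\subsection{Polymorphisms, cores and naked sets}
An operation $f\colon A^n\to A$ is a \emph{polymorphism} of $\A$ if $f\circ r\in R_P$ for all $P\in\Pat$ and $r\in R_P^n$. It is \emph{idempotent} if $f(c,\dots,c)=c$ for all $c$. It is \emph{cyclic} if $n\geq2$ and it is invariant under cyclic shifts of its arguments.

The structure $\A$ is a \emph{core} if all its unary polymorphisms are permutations. Restrict the colors to the image of a unary polymorphism whose image is as small as possible. This produces a core, changes no answer of $\col(\F)$, and creates no cyclic polymorphism if there was none. In the proof of Theorem~\ref{thm:hard} we therefore make the following standing assumption:
\[
\text{$\A$ is a core without cyclic polymorphisms.}
\]

\begin{lemma}\label{lem:fold}
Let $c,c'\in A$. Suppose that every tuple of every $R_P$ stays in $R_P$ when any one occurrence of $c$ is replaced by $c'$. Then $c'=c$.
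\end{lemma}
\begin{proof}
By repeated replacement, the map that sends $c$ to $c'$ and fixes all other colors is a polymorphism. Hence it is a permutation.
\end{proof}

A \emph{clone} is a set of operations that contains the projections and is closed under composition. A \emph{naked set} of an idempotent clone on $A$ is a set $S\subseteq A$ with an equivalence relation $\equiv$ that has two classes $S_0,S_1$, with the following property. Every $n$-ary $f$ in the clone has a coordinate $i$, its \emph{index}, such that $f(a)\equiv a_i$ for all $a\in S^n$. Writing $c\equiv c'$ always includes the assertion that $c,c'\in S$.

\begin{theorem}[{\cite[Proposition~4.14]{BJ} and \cite{BK}}]\label{thm:naked}
An idempotent clone on a finite set has a naked set or contains a cyclic operation.
\end{theorem}

\section{Linear homotopies}\label{sec:homotopies}

We first allow the operation applied to a tuple of colorings to vary from point to point.

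\begin{definition}
An $n$-ary \emph{system} on a monic set $T$ is a family $(f_x)_{x\in T}$ of operations $A^n\to A$ such that
\[
\big(f_{\phi(p)}(r(p))\big)_{p\in P}\in R_P
\]
for all $P\in\Pat$, all embeddings $\phi\colon P\to T$ and all $r\in R_P^n$. A \emph{switching} is a unary system of permutations.
\end{definition}

A system, applied pointwise, turns $n$ valid colorings into a valid coloring. Systems are closed under pointwise composition, and every polymorphism gives a constant system. The inverse of a switching is one of its powers, so it is a switching too.

Fix a vector space $U$. If $K=\Q$, fix also a nonzero functional $o$ on $U$, and call $u\in U$ \emph{positive} if $o(u)>0$. Positivity serves only to make the final integers positive. Over a finite field all positivity requirements are void. Over $\Q$, every monic set $T$ admits a functional that is positive on $T$, namely $v\mapsto\sum_i\varepsilon^iv_i$ for small rational $\varepsilon>0$.

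A \emph{type} is a pair $(u,h)$ with $u\in U$ positive and $h\in K\setminus\{0\}$. Let $\Theta$ be the set of types. A \emph{placement} of a monic set $T$ is a map $\tau\colon T\to\Theta$ of the form
\[
\tau(x)=\big(\mu(x),\lead\psi(x)\big),
\]
where $\mu\colon\spn T\to U$ is linear and $\psi\colon\spn T\to K^e$ is linear and injective. One should picture $T$ embedded in $U\oplus K^e$ by $(\mu,\psi)$.

\begin{definition}
An $n$-ary \emph{linear homotopy} is a family $(f_\sigma)_{\sigma\in\Theta}$ of operations $A^n\to A$ such that
\begin{equation}\label{eq:homotopy}
\big(f_{\tau(p)}(r(p))\big)_{p\in P}\in R_P
\end{equation}
for all $P\in\Pat$, all placements $\tau$ of $P$ and all $r\in R_P^n$. A color $c$ is a \emph{substitute at} $(\sigma,a)\in\Theta\times A^n$ if every tuple~\eqref{eq:homotopy} stays in $R_P$ when any one entry $p$ with $\tau(p)=\sigma$ and $r(p)=a$ is replaced by $c$.
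\end{definition}

If $f$ is a linear homotopy and $\tau$ is a placement of $T$, then $(f_{\tau(x)})_{x\in T}$ is a system. The next lemma supplies enough placements.

\begin{lemma}\label{lem:place}
Let $T$ be a monic set and $x\in T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every type is the image of $x$ under some placement of $T$.
\item If $y\in T\setminus\{x\}$ and $\iota$ is a nonconstant function on $\Theta$, then $\iota(\tau(x))\ne\iota(\tau(y))$ for some placement $\tau$ of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a functional $\ell$ that is positive on $T$ and has $\ell(x)=1$. The maps $\mu(v)=\ell(v)u$ and $\psi(v)=hv$ place $x$ at $(u,h)$. This proves~(a).

For (b), suppose that no such placement exists. Choose a functional $k$ with $k(x)=1$ and $k(y)=0$. Given types $(u,h)$ and $(u',h')$, consider
\[
\mu(v)=\ell(v)u\qquad\text{and}\qquad\mu'(v)=\ell(v)u+k(v)(u'-u).
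\]
These maps agree at $y$, and they send $x$ to $u$ and $u'$ respectively. Choose injective linear maps $\psi,\psi'$ that send $x$ to $he_1$ and $h'e_1$ respectively, and both send $y$ to $e_2$. If $\mu'$ is positive on $T$, we get two placements that agree at $y$, and hence $\iota(u,h)=\iota(u',h')$.

Over a finite field this makes $\iota$ constant. Over $\Q$, positivity holds whenever $|o(u')/o(u)-1|<\varepsilon$, where $\varepsilon>0$ depends only on $T$, $\ell$ and $k$. Any two types are joined by finitely many such steps, so again $\iota$ is constant. This is a contradiction.
\end{proof}

\section{Reductions}\label{sec:reductions}

We reduce from positive \textsc{1-in-3-SAT}, which is NP-complete~\cite{Schaefer}. Its input is a list of clauses, each consisting of three distinct variables. The task is to make exactly one variable of each clause true.

\subsection{The variable gadget}
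Let $D$ be a monic set with a labeling $\chi=(\chi_0,\chi_1)\colon D\to A^2$, and let $\kappa$ be any map defined on $D$. A \emph{trace} of $\kappa$ is a map $\bar\kappa$ defined on $A^2$ with the following property: for every $P\in\Pat$ and $r\in R_P^2$ there is an embedding $\phi\colon P\to D$ such that
\[
\chi\circ\phi=r\qquad\text{and}\qquad\kappa\circ\phi=\bar\kappa\circ r.
\]
The one-point pattern shows that for every $a\in A^2$ some $u\in D$ has $\chi(u)=a$ and $\kappa(u)=\bar\kappa(a)$. A trace of a valid coloring is a binary polymorphism, and we number its coordinates $0$ and $1$.

The following two propositions are proved in Sections~\ref{sec:ramsey} and~\ref{sec:rigid} respectively.

\begin{proposition}\label{prop:D}
There is a monic set $D$ with an $\F$-free labeling $\chi\colon D\to A^2$ such that every valid coloring of $D$ is $\F$-free, and every map on $D$ with at most $|A|^2\,|A|!$ values has a trace.
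\end{proposition}

\begin{proposition}\label{prop:rigid}
The clone of idempotent polymorphisms of $\A$ has a naked set $(S,\equiv)$ such that every $n$-ary linear homotopy $f$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each map $e_\sigma\colon c\mapsto f_\sigma(c,\dots,c)$ is a permutation.
\item If $c'$ is a substitute at $(\sigma,(c,\dots,c))$, then $e_\sigma^{-1}(c')=c$.
\item There is a coordinate $i$, depending only on $f$, such that $e_\sigma^{-1}(c')\equiv a_i$ whenever $\sigma\in\Theta$, $a\in S^n$ and $c'$ is a substitute at $(\sigma,a)$.
\end{enumerate}
\end{proposition}

Fix $D$, $\chi$ and $S$ as in these propositions. Call a valid coloring $\alpha$ of $D$ \emph{normal} if $\alpha(u)=c$ whenever $\chi(u)=(c,c)$. Every trace of a normal coloring is idempotent, so it has an index. Call a normal coloring $\alpha$ a \emph{disjunction} if $\alpha(u)\in S_{\max(b,b')}$ whenever $\chi(u)\in S_b\times S_{b'}$. A trace of a disjunction would have no index. Hence
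\begin{equation}\label{eq:noor}
\text{no coloring of $D$ is a disjunction.}
\end{equation}
This observation applies to any naked set of the idempotent polymorphisms.

\begin{definition}
A valid coloring $\eta$ of $D$ \emph{encodes} $b\in\{0,1\}$ if some switching turns it into a normal coloring all of whose traces have index $b$.
\end{definition}

\begin{lemma}\label{lem:unique}
No coloring encodes both $0$ and $1$.
\end{lemma}
\begin{proof}
Otherwise there are normal colorings $\alpha_0,\alpha_1$ and a switching $(e_u)$ with $\alpha_1(u)=e_u(\alpha_0(u))$, such that all traces of $\alpha_b$ have index $b$. The map $u\mapsto(\alpha_0(u),\alpha_1(u),e_u)$ has a trace $a\mapsto(g_0(a),g_1(a),E_a)$. Then $g_b$ is a trace of $\alpha_b$, and $g_1(a)=E_a(g_0(a))$.

Since $(e_u)$ is a system, $E(a,c)=E_a(c)$ is a ternary polymorphism. It is idempotent because $g_0$ and $g_1$ are. For $c\in S$, the permutation $E_{(c,c)}$ maps $S$ into $S$, hence onto $S$. So the index of $E$ is its last coordinate. It follows that $g_1(a)\equiv g_0(a)$ for all $a\in S^2$, a contradiction.
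\end{proof}

\subsection{The clause gadget}
Let $V$ be the ambient space of $D$, and fix a functional on $V$ that is positive on $D$. Let $U=V^3$, and let $o$ be the sum of this functional over the three summands. Let $X_0=D^1\cup D^2\cup D^3\subseteq U$ be the independent union of three copies of $D$. Label the copy of $u\in D$ in $D^j$ by the triple that has $\chi_1(u)$ in coordinate $j$ and $\chi_0(u)$ in the other two coordinates.

A \emph{probe} is a triple $\omega=(u,x,\xi)$, where $u\in X_0$, $x\in D$, and $\xi\colon D\to A^3$ is an $\F$-free map whose value at $x$ is the label of $u$. It describes a copy of $D$ attached to $X_0$ by identifying $x$ with $u$. For each probe, choose a functional $\ell$ that is positive on $D$ and has $\ell(x)=1$. Put $\mu_\omega(v)=\ell(v)u$, and choose a linear map $\psi_\omega\colon V\to K^e$ with kernel $Kx$. The maps $\mu_\omega$ and $(\psi_\omega,\ell)$ define a placement $\tau_\omega$ of $D$, with
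\[
\tau_\omega(x)=(u,1)\qquad\text{and}\qquad\tau_\omega(y)=\big(\mu_\omega(y),\lead\psi_\omega(y)\big)\quad\text{for }y\ne x.
\]

We define a constraint system $\Sigma$ with values in $A$. It has three kinds of variables:
\begin{itemize}
\item the points of $X_0$, with the labels above;
\item a \emph{free} variable $[\sigma,a]$ of type $\sigma$ and label $a$, for all $\sigma\in\Theta$ and $a\in A^3$;
\item a \emph{private} variable $[\omega,y]$ of type $\tau_\omega(y)$ and label $\xi(y)$, for each probe $\omega=(u,x,\xi)$ and each $y\in D\setminus\{x\}$.
\end{itemize}
Its constraints are the following.
\begin{enumerate}[label=(C\arabic*)]
\item For $P\in\Pat$, a placement $\tau$ of $P$ and $r\in R_P^3$, the tuple $([\tau(p),r(p)])_{p\in P}$ takes a value in $R_P$.
\item The same holds when one entry of such a tuple is replaced by a private variable of the same type and label.
\item For each probe $\omega=(u,x,\xi)$, the values of $u$ at $x$ and of $[\omega,y]$ at $y\neq x$ form a valid coloring of $D$.
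\end{enumerate}

\begin{lemma}\label{lem:sound}
Let $\eta$ be a solution of $\Sigma$ that is valid on each $D^j$. Then there is $i\in\{1,2,3\}$ such that $\eta$ encodes $1$ on $D^i$ and encodes $0$ on the other two copies.
\end{lemma}
\begin{proof}
By (C1), $f_\sigma(a)=\eta([\sigma,a])$ is a linear homotopy. Take $e_\sigma$ and $i$ from Proposition~\ref{prop:rigid}. Fix $j$ and identify $D^j$ with $D$. Let $b=1$ if $j=i$, and $b=0$ otherwise. The map $u\mapsto(u,1)$ is a placement of $D^j$, so
\[
\eta'(u)=e_{(u,1)}^{-1}(\eta(u))
\]
arises from $\eta$ by a switching. We claim the following.
\begin{itemize}
\item[$(*)$] Let $u,x\in D$, and let $\alpha_0,\alpha_1$ be valid colorings of $D$ with $(\alpha_0(x),\alpha_1(x))=\chi(u)$. Then there is a valid coloring $\alpha$ with $\alpha(x)=\eta'(u)$ such that, for all $y\ne x$,
\[
\alpha(y)=\alpha_b(y)\ \text{ if }\alpha_0(y)=\alpha_1(y),\qquad
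\alpha(y)\equiv\alpha_b(y)\ \text{ if }\alpha_0(y),\alpha_1(y)\in S.
\]
\end{itemize}
Indeed, let $\xi$ have $\alpha_1$ in coordinate $j$ and $\alpha_0$ in the other two. It is $\F$-free by Proposition~\ref{prop:D}, so $\omega=(u,x,\xi)$ is a probe. Take the valid coloring given by (C3), and let $\alpha$ be its image under the switching $(e_{\tau_\omega(y)}^{-1})_{y\in D}$. By (C2), the value of $[\omega,y]$ is a substitute at $(\tau_\omega(y),\xi(y))$. Now $(*)$ follows from Proposition~\ref{prop:rigid}.

Next we show that $\eta'$ is normal. Let $\chi(u)=(c,c)$, and let $s\in R_P$ have $s(p)=c$. Since traces exist, some embedding $\phi\colon P\to D$ has $\chi\circ\phi=(s,s)$. Apply $(*)$ with $x=\phi(p)$ and $\alpha_0=\alpha_1=\chi_0$. The tuple $\alpha\circ\phi\in R_P$ is $s$ with its entry at $p$ replaced by $\eta'(u)$. Lemma~\ref{lem:fold} gives $\eta'(u)=c$.

Finally, suppose that some trace of $\eta'$ has index $1-b$. We recolor one point at a time, as in~\cite[Section~5]{BFHP}. For each $a\in S^2$ there is a point $u_a$ with $\chi(u_a)=a$ and $\eta'(u_a)\equiv a_{1-b}$. Start with $(\alpha_0,\alpha_1)=\chi$, and go through the points $x$ with $\chi_b(x)\in S_0$ and $\chi_{1-b}(x)\in S_1$. At each of them, apply $(*)$ with $u=u_a$ for the current pair $a=(\alpha_0(x),\alpha_1(x))$, and replace $\alpha_b$ by $\alpha$.

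Each step moves $\alpha_b(x)$ into $S_1$. It keeps $\alpha_b$ normal, and it keeps the class of $\alpha_b$ at every other point with label in $S^2$. At the end $\alpha_b$ is a disjunction, contrary to~\eqref{eq:noor}.
\end{proof}

Finite parts of $\Sigma$ can be realized by sets of vectors. The following is proved in Section~\ref{sec:ramsey}.

\begin{proposition}\label{prop:realize}
For every finite set $\Sigma_0$ of constraints of $\Sigma$, there are a vector space $W$ and a finite set $C\subseteq U\oplus W$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C\cap U=X_0$, and the $U$-component of every point of $C$ is positive.
\item The labeling of $X_0$ extends to an $\F$-free map $C\to A^3$.
\item The restriction to $X_0$ of every $\F$-free coloring of $C$ extends to a solution of $\Sigma_0$.
\end{enumerate}
\end{proposition}

\subsection{Assembling the instance}
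Over $\Q$ we must pass from vectors to integers. The next lemma holds for any fixed finite set of patterns.

\begin{lemma}\label{lem:integers}
Let $X\subseteq\Z^m$ be finite, and let $o$ be a functional with integer coefficients that is positive on $X$. Suppose that these coefficients and the $\ell_1$-norms of the points of $X$ are bounded by a constant. In polynomial time one can find a functional $t$ that maps $X$ bijectively onto a set of polynomially bounded positive integers, such that $\phi\colon P\to X$ is a copy if and only if $t\circ\phi$ is.
\end{lemma}
\begin{proof}
For each pattern $P$, fix a basis of the linear dependencies among its points. An injection $\phi\colon P\to X$ is a copy if and only if $\sum_pk_p\phi(p)=0$ for every basis element $(k_p)$. List all nonzero vectors of this form, over all injections, together with all differences of distinct points of $X$. The list has polynomial length $L$.

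Choose the coefficients $t_j\in Mo_j+\{0,\dots,L\}$ in order. When choosing $t_j$, avoid the at most $L$ values that annihilate a listed vector whose last nonzero coordinate is the $j$-th. Then $t$ annihilates no listed vector. If $M$ is a sufficiently large constant multiple of $L+1$, then $t$ is positive on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The set $X_0$ has finitely many colorings. By compactness, there is a finite $\Sigma_0\subseteq\Sigma$ such that every coloring of $X_0$ that extends to a solution of $\Sigma_0$ also extends to a solution of $\Sigma$. Take $C$ and $W$ from Proposition~\ref{prop:realize}. They depend only on $\F$.

Given an instance of \textsc{1-in-3-SAT}, form the direct sum of a copy $V_v$ of $V$ for each variable $v$ and a copy $W_k$ of $W$ for each clause $k$. Put a copy $D_v$ of $D$ into $V_v$. For $k=(v_1,v_2,v_3)$, put a copy $C_k$ of $C$ into $E_k=V_{v_1}\oplus V_{v_2}\oplus V_{v_3}\oplus W_k$. Let $X$ be the union of all these sets.

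Every round subset of $X$ lies in some $C_k$ or some $D_v$. Indeed, $X$ is covered by $E_k$ and the kernel of the projection to $W_k$. So a round subset that has a point outside this kernel lies in $X\cap E_k=C_k$. A round subset contained in all these kernels lies in the independent union of the $D_v$.

Suppose that the instance has a solution $s$. Color $D_v$ by $\chi_{s(v)}$. If $v_i$ is the true variable of clause $k$, color $C_k$ by the $i$-th coordinate of the map in Proposition~\ref{prop:realize}(b). These colorings agree where they overlap. Since the image of every copy is round, their union is $\F$-free.

Conversely, take an $\F$-free coloring of $X$. By Proposition~\ref{prop:realize}(c) and Lemma~\ref{lem:sound}, in each clause one of the three sets $D_v$ encodes $1$ and the other two encode $0$. By Lemma~\ref{lem:unique}, the value encoded on $D_v$ does not depend on the clause. So the instance has a solution.

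Over a finite field this completes the reduction. Over $\Q$, extend the chosen functionals on the spaces $V_v$ by zero on the spaces $W_k$. The result is positive on $X$. Clear denominators and apply Lemma~\ref{lem:integers}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Here $R_P$ consists of the nonconstant colorings of $P$. Suppose that $f$ is a cyclic polymorphism of arity $n$. Let $a\in A^n$ alternate between two colors, so that no three cyclically consecutive entries are equal. Label three points of $P$ by the shifts of $a$ by $0$, $1$ and $2$, and label the others by $a$. This labeling lies in $R_P^n$, but $f$ maps it to a constant coloring. So no such $f$ exists, and Theorem~\ref{thm:hard} applies.
\end{proof}

\subsection{Unrestricted patterns}\label{sec:general}

\begin{proposition}\label{prop:rich}
Every problem in NP is polynomial-time equivalent to $\col(\F)$ for some finite family $\F$ of colored patterns over $\Q$, not necessarily round or monic.
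\end{proposition}
\begin{proof}
By~\cite{FV}, see also~\cite{KN}, every problem in NP is equivalent to one of the following form: color the elements of a given finite relational structure so that no member of a fixed finite family $\mathcal G$ of colored structures has an injective homomorphism into it. Let the relations be $Q_1,\dots,Q_m$. Add to all structures a unary relation $Q_0$ that holds everywhere.

Assign to $Q_i$ a linear form $t_i$ in as many variables as $Q_i$ has places. Choose all coefficients of all these forms to be distinct powers of two, with exponents in $[M,2M-2]$ for a suitable $M$. For a structure $\mathbb B$, let $X_{\mathbb B}$ consist of a unit vector $e_v$ for each element $v$, and the vector $t_i(e_{v_1},\dots,e_{v_k})$ for each $(v_1,\dots,v_k)\in Q_i$. Conversely, a set $X$ defines a structure $\mathbb B_X$ on $\{x\in X:t_0(x)\in X\}$, in which $Q_i(\bar x)$ holds if $t_i(\bar x)\in X$.

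For $\mathbb G\in\mathcal G$, consider the quotients of $X_{\mathbb G}$ by subspaces that are spanned by differences of its points and keep the $e_v$ distinct. Let $\F$ consist of these finitely many patterns, with all colorings that extend the coloring of $\mathbb G$. A coloring of $X$ is then $\F$-free if and only if its restriction to $\mathbb B_X$ avoids $\mathcal G$. This gives one reduction.

For the other, let $X=X_{\mathbb B}$. Comparing coordinate sums shows that, for a tuple $\bar x$ from $X$, the vector $t_i(\bar x)$ can lie in $X$ only if $\bar x$ consists of unit vectors. In that case $t_i(\bar x)$ determines $i$ and $\bar x$. Hence $\mathbb B_X\cong\mathbb B$, and Lemma~\ref{lem:integers} finishes the reduction.
\end{proof}

\section{A homotopy has only one index}\label{sec:rigid}

This section proves Proposition~\ref{prop:rigid}. We use Proposition~\ref{prop:D} and the following lemma, both proved in Section~\ref{sec:ramsey}.

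\begin{lemma}\label{lem:member}
For every $n$ there is a monic set $T_n$ such that every $n$-ary system on $T_n$ has a member that is a polymorphism of $\A$.
\end{lemma}

The members of a linear homotopy need not be polymorphisms, so we choose the naked set for a larger clone. Call an idempotent operation $g$ \emph{local} if for every monic set $T$ and every $x\in T$ there is a system of idempotent operations on $T$ whose member at $x$ is $g$. The local operations form a clone that contains all idempotent polymorphisms.

\begin{lemma}\label{lem:local}
The clone of local operations has a naked set.
\end{lemma}
\begin{proof}
Otherwise, by Theorem~\ref{thm:naked}, it contains a cyclic operation of some arity $n$. For each $x\in T_n$ we then have an idempotent $n$-ary system that is cyclic at $x$. For idempotent $n$-ary operations $g,h$, the operation
\[
g\big(h(c_1,\dots,c_n),\,h(c_2,\dots,c_n,c_1),\,\dots,\,h(c_n,c_1,\dots,c_{n-1})\big)
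\]
is cyclic if $g$ is cyclic, and it equals $h$ if $h$ is cyclic. Combining our systems in this way, we get a system on $T_n$ that is cyclic at every point. Lemma~\ref{lem:member} now gives a cyclic polymorphism, contrary to the standing assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Take $(S,\equiv)$ from Lemma~\ref{lem:local}, and let $f$ be an $n$-ary linear homotopy.

\emph{Part (a).} The family $(e_\sigma)$ is a unary linear homotopy. Suppose that some $e_\sigma$ is not a permutation. By Lemma~\ref{lem:place}(a), for each $x\in T_1$ some unary system on $T_1$ has $e_\sigma$ at $x$. No member of the composition of these systems is a permutation. This contradicts Lemma~\ref{lem:member}, because $\A$ is a core.

The family $(e_\sigma^{-1})$ is a power of $(e_\sigma)$, so it is a linear homotopy as well. Thus $(e_\sigma^{-1}\circ f_\sigma)$ is a linear homotopy of idempotent operations, and $e_\sigma^{-1}$ carries substitutes for $f$ at $(\sigma,a)$ to substitutes for it. For the remaining parts we may therefore assume that all $f_\sigma$ are idempotent.

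\emph{Part (b).} Let $s\in R_P$ have $s(p)=c$. Choose a placement of $P$ that sends $p$ to $\sigma$, and take $r=(s,\dots,s)$. The tuple~\eqref{eq:homotopy} is $s$, so $s$ stays in $R_P$ when its entry at $p$ is replaced by $c'$. Lemma~\ref{lem:fold} gives $c'=c$.

\emph{Part (c).} Each $f_\sigma$ is local by Lemma~\ref{lem:place}(a), so it has an index. We first show that these indices agree. Suppose that they do not, and let $i$ be one of them. Let $h_\sigma(c,d)$ be the value of $f_\sigma$ with $c$ in coordinate $i$ and $d$ in all other coordinates. This is a binary linear homotopy of local operations, and both indices occur in it.

Let $\mathcal B$ be the family of those $Y\subseteq D$ for which there is a binary system of local operations on $D$ whose index is the first coordinate on $Y$ and the second coordinate off $Y$. Swapping the arguments shows that $\mathcal B$ is closed under complements. The composition $g(g'(c,d),d)$ shows that it is closed under intersections. Lemma~\ref{lem:place}(b), applied to the index of $h_\sigma$, shows that $\mathcal B$ separates any two points of $D$. Hence $\mathcal B$ contains every subset of $D$.

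Take a system $(g_u)$ for $Y=\{u:\chi_0(u)\in S_1\}$. The coloring $u\mapsto g_u(\chi_0(u),\chi_1(u))$ is a disjunction, contrary to~\eqref{eq:noor}. So all $f_\sigma$ have a common index $i$.

Now let $c'$ be a substitute at $(\sigma,a)$ with $a\in S^n$. Let $f'$ agree with $f_\sigma$, except that $f'(a)=c'$. By (b), $f'$ is idempotent. It is also local. To see this, given $x\in T$, take a placement $\tau$ with $\tau(x)=\sigma$, and replace the member at $x$ of $(f_{\tau(y)})_{y\in T}$ by $f'$. An embedding takes the value $x$ at most once, so the result is still a system.

Thus $f'$ has an index. Two operations with different indices differ on at least two elements of $S^n$, whereas $f'$ and $f_\sigma$ differ on at most one. So $f'$ has index $i$, and $c'=f'(a)\equiv a_i$.
\end{proof}

\section{The Ramsey constructions}\label{sec:ramsey}

It remains to prove Lemma~\ref{lem:member} and Propositions~\ref{prop:D} and~\ref{prop:realize}. The only external input is the Hales--Jewett theorem~\cite{HJ}. It states that for every finite nonempty alphabet $B$ and every $q$ there is $N$ such that every $q$-coloring of $B^N$ has a monochromatic \emph{line}. A line is given by a nonempty set $I\subseteq\{1,\dots,N\}$ of active coordinates and by fixed letters outside $I$. It consists of the words obtained by writing one letter of $B$ in all active coordinates.

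We begin with a vector form of Deuber's theorem~\cite{Deuber}, and include the standard proof.

\begin{lemma}\label{lem:deuber}
For every monic set $G\subseteq K^d$ and every $q$, there is a monic set $T$ such that every $q$-coloring of $T$ admits an injective linear map on $K^d$ that sends $G$ into one color class.
\end{lemma}
\begin{proof}
The \emph{level} of a monic vector is the position of its first nonzero coordinate. We first prove, by induction on $d$, a weaker statement in which the color of the image of a point may depend on the level of the point. The case $d=0$ is trivial.

Write $G=(\{1\}\times G_1)\cup(\{0\}\times G_0)$. Take $T'\subseteq K^e$ for $G_0$ by induction, with a finite family $\Psi$ of injective linear maps $K^{d-1}\to K^e$ that serves all $q$-colorings of $T'$. Let $B=\{0\}\cup\bigcup_{\psi\in\Psi}\psi(G_1)$, and take $N$ from the Hales--Jewett theorem. For nonempty $I$, let $\Delta_I\colon K^e\to(K^e)^N$ repeat a vector in the coordinates of $I$ and put zero elsewhere. The set
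\[
T=\big(\{1\}\times B^N\big)\cup\bigcup_I\big(\{0\}\times\Delta_I(T')\big)
\]
is monic. Given a coloring of $T$, find a monochromatic line $\{1\}\times(w+\Delta_I(B))$. Then choose $\psi\in\Psi$ for the coloring of $T'$ induced through $\Delta_I$. The map $(t,v)\mapsto(t,tw+\Delta_I\psi(v))$ proves the weaker statement.

Apply the weaker statement to the union of the images of $G$ under all order-preserving coordinate inclusions $K^d\to K^{qd}$, and give unused levels an arbitrary color. Some $d$ levels have the same color, and the corresponding inclusion yields the required map.
\end{proof}

The next lemma adds labels and controls the round subsets. Its proof is an instance of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. Closely related restricted theorems are due to Frankl, Graham and R\"odl~\cite{FGR} for finite vector spaces, and to Leader and Russell~\cite{LR} for $(m,p,c)$-sets.

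\begin{lemma}\label{lem:partite}
For every nonempty labeled monic set $G$ and every $q$, there are a labeled monic set $H$ and a family $\Phi$ of label-preserving embeddings $G\to H$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $q$-coloring of $H$ there is $\phi\in\Phi$ such that the color of $\phi(g)$ depends only on the label of $g$.
\item Every round subset of $H$ is contained in $\phi(G)$ for some $\phi\in\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of labels. Take $T$ from Lemma~\ref{lem:deuber} for $q^{|\Lambda|}$ colors, and let $\Psi$ be a finite family of maps that serves all these colorings. A \emph{picture} consists of
\begin{itemize}
\item a finite labeled subset $Y$ of a vector space $E$,
\item a linear map $\pi$ on $E$ with $\pi(Y)\subseteq T$, and
\item a family of label-preserving embeddings $\phi\colon G\to Y$, with each $\pi\circ\phi$ injective, such that every round subset of $Y$ lies in the image of one of them.
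\end{itemize}
The initial picture is the independent union of one copy of $G$ for each $\psi\in\Psi$, with $\pi$ equal to $\psi$ on the corresponding summand.

Given a picture and a pair $(t,\lambda)\in T\times\Lambda$, we construct a new picture. Let $B$ be the set of points of $Y$ with image $t$ and label $\lambda$. If $B$ is empty, do nothing. Otherwise put $Z=\spn B$ and $F=Y\cap Z$, and write $E=Z\oplus M$. For $z\in Z$ we have $\pi(z)=s(z)t$ with a functional $s$. Since $T$ is monic, $s=1$ on $F$. Each embedding of the picture therefore meets $F$ at most once, so every round subset of $F$ has at most one point.

Take $N$ from the Hales--Jewett theorem for $B$ and $q$. Let
\[
Z'=\{(z_1,\dots,z_N)\in Z^N:s(z_1)=\dots=s(z_N)\}\qquad\text{and}\qquad E'=Z'\oplus\bigoplus_LM_L,
\]
with a copy $M_L$ of $M$ for each line $L$ in $B^N$. Suppose that $L$ has active set $I$ and fixed letters $b_i$. Define an injective linear map $J_L\colon E\to E'$ as follows. It identifies $M$ with $M_L$, and it sends $z\in Z$ to the tuple with entries $z$ for $i\in I$ and $s(z)b_i$ for $i\notin I$. Let $\pi'$ be $\pi(z_1)$ on $Z'$ and $\pi$ on each $M_L$, so that $\pi'\circ J_L=\pi$. Put $Y'=\bigcup_LJ_L(Y)$, with the embeddings $J_L\circ\phi$. Note that
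\[
B^N\subseteq Y'\cap Z'\subseteq F^N.
\]

Give $J_L(y)$ the label of $y$. To see that this is well defined, let $J_L(y)=J_{L'}(y')$ with $L\ne L'$. Then $y,y'\in F$. If one of them lies outside $B$, it is the only entry of this tuple outside $B$, and so $y=y'$. Otherwise both have label $\lambda$.

Let $R\subseteq Y'$ be round and nonempty. If $R\subseteq Z'$, then each coordinate projection of $R$ is a round subset of $F$, so $R$ is a single point. Otherwise some point of $R$ has a nonzero $M_L$-component. The set $Y'$ is covered by $J_L(E)$ and the kernel of the projection to $M_L$, so $R\subseteq J_L(E)$. Moreover, $Y'\cap J_L(E)=J_L(Y)$. Indeed, points with a nonzero $M_L$-component come only from $J_L(Y)$, and a point $J_L(z)\in Y'\cap Z'$ has $z\in F$, as its active coordinates show. In both cases $R$ lies in some $J_L(Y)$, and hence in the image of some $J_L\circ\phi$. So $Y'$ is a picture.

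By the choice of $N$, every $q$-coloring of $Y'$ makes $J_L(B)$ monochromatic for some $L$. Perform this construction successively for all pairs $(t,\lambda)$. Given a coloring of the last picture, go back through the steps. We obtain a copy of the initial picture, with $\pi$ and the labels preserved, in which the color of a point is a function $\kappa(t,\lambda)$ of its image and its label. Extend $\kappa$ arbitrarily to $T\times\Lambda$, and color $t\in T$ by $\kappa(t,\cdot)$. Some $\psi\in\Psi$ has monochromatic image, and the corresponding copy of $G$ satisfies~(a).

Finally, choose coordinates and replace each point $y$ of the last picture by $(\pi(y),y)$. This makes the set monic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
Apply Lemma~\ref{lem:deuber} to the independent union of the patterns in $\Pat$, using the $n$-ary operations on $A$ as colors. Given a system, we obtain one operation that is its member at every point of an embedding of each $P\in\Pat$. This operation is a polymorphism.
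\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Let $G$ be the independent union, over all $P\in\Pat$ and $r\in R_P^2$, of $P$ labeled by $r$. Let $(D,\chi)$ be given by Lemma~\ref{lem:partite} with $q=|A|^2\,|A|!$. Traces exist by~(a).

By (b), the image of any copy of a pattern in $D$ lies in an embedded component $P$ of $G$. On this component, $\chi_0$, $\chi_1$ and every valid coloring of $D$ give elements of $R_P$, and these are $\F$-free. So all these colorings of $D$ are $\F$-free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Partition the variables outside $X_0$ into \emph{blocks}. Each free variable forms its own block. Private variables $[\omega,y]$ and $[\omega,y']$ of the same probe share a block if $\psi_\omega(y)$ and $\psi_\omega(y')$ are parallel. For a block $B$ and a monic vector $w$, let $B[w]$ contain the point $(u,hw)$ for each variable of $B$ of type $(u,h)$. We say that this point \emph{represents} the variable, and we give it the label of the variable. Since $(\mu_\omega,\psi_\omega)$ is injective and $D$ is monic, distinct variables of a block are represented by linearly independent points.

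Write $\tilde v=v/\lead(v)$. To each constraint of $\Sigma_0$ we assign a monic set labeled by blocks.
\begin{itemize}
\item For (C1) and (C2), with the placement given by $(\mu,\psi)$, take the vectors $\widetilde{\psi(p)}$ for $p\in P$. Label each by the block of the variable at $p$.
\item For (C3), take the vectors $\widetilde{\psi_\omega(y)}$ for $y\ne x$. Label each by the block of $[\omega,y]$.
\end{itemize}
We may assume that $\Sigma_0$ contains a constraint (C1). Let $G$ be the independent union of these sets, and take $H\subseteq W$ from Lemma~\ref{lem:partite} with $q=|A|^{|D|}$. Writing $B_w$ for the label of $w$, define
\[
C=X_0\cup\bigcup_{w\in H}B_w[w]\subseteq U\oplus W.
\]
This union is disjoint because $H$ is monic. Property (a) is clear.

For (c), take an $\F$-free coloring of $C$. Color $w\in H$ by the induced assignment $B_w\to A$, using a fixed enumeration of each block. Choose $\phi\in\Phi$ on which this assignment depends only on the block. It gives a value to every free or private variable of $\Sigma_0$. For each constraint, the map $(\mu,\phi\circ\psi)$ or $(\mu_\omega,\phi\circ\psi_\omega)$ embeds $P$ or $D$ into $C$, onto points that lie in $X_0$ or represent the variables of the constraint. Hence every constraint is satisfied.

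For (b), we show that the labeling of $C$ is $\F$-free. Let $R\subseteq C$ be the image of a copy of a pattern. The labeling of $X_0$ is $\F$-free, so assume that $R\not\subseteq X_0$. The projection of $R$ to $W$ is round. Thus the points $w\in H$ for which $B_w[w]$ meets $R$ form a round set, and they lie in an embedded component of $G$. Up to a linear isomorphism fixing $U$, the set $R$ therefore lies in the union $C'$ of $X_0$ and the sets $B_w[w]$ over one component. It suffices to check that the labeling of $C'$ is $\F$-free. In each of the three cases we cover $C'$ by two subspaces. By roundness, it is enough to check its intersection with each of them.

\emph{Case (C3).} Here $C'=X_0\cup\iota(D)$ with $\iota=(\mu_\omega,\psi_\omega)$. The subspaces $U$ and $\iota(V)$ meet in the line $Ku$, and $X_0\cap Ku=\{u\}=\{\iota(x)\}$. So the two intersections are $X_0$ and $\iota(D)$. The second is labeled by the $\F$-free map $\xi$.

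\emph{Case (C1).} Here $C'=X_0\cup\iota(P)$ with $\iota=(\mu,\psi)$. The subspaces $U$ and $\iota(\spn P)$ meet only in zero. The two intersections are $X_0$ and $\iota(P)$, and the second is labeled by $r\in R_P^3$.

\emph{Case (C2).} Let $p$ be the replaced entry, $B$ its block and $w=\widetilde{\psi(p)}$. Then $C'=X_0\cup B[w]\cup\iota(P)$. The subspaces $U\oplus Kw$ and $\iota(\spn P)$ meet in the line through $\iota(p)$, which contains no other point of $C'$. So the two intersections are $X_0\cup B[w]$ and $\iota(P)$. The second is labeled by $r\in R_P^3$. The first is linearly isomorphic, with its labels, to a subset of the set in Case (C3) for the probe of $B$.
\end{proof}

\end{document}
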